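\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\Ob}{\nabla^{\mathrm{Ob}}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\IP}[1]{\left<#1\right>}
\newcommand{\TT}{\mathcal T}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cyc}{\mathop{\mathfrak S}}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\rank}{rank}

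\begin{document}

\title{A decomposition theorem for compact strong HKT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a structure theorem for compact strong HKT manifolds of any dimension. On a finite cover a simply connected hyperk\"ahler factor splits off. The tangent bundle of the other factor is the sum of a subbundle spanned by commuting triholomorphic Killing fields and of finitely many Bismut-parallel subbundles, each with its own Euler vector field and its own isometric $\SU(2)$-action rotating the complex structures. This determines the canonical symmetry algebra, which had been conjectured to be $\mathfrak u(2)$. It follows that every example which is not hyperk\"ahler fibers over an orbifold with fibers covered by $S^1 \times S^3$, and has Poincar\'e polynomial divisible by $1+t^3$.
\end{abstract}

\maketitle

\section{Introduction}

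Strong HKT manifolds are the torsion counterparts of hyperk\"ahler manifolds. They arise as targets of sigma models with $(0,4)$ supersymmetry \cite{HP,SSTV}, and have recently been studied from both the geometric and the physical side (e.g. \cite{BFGV,BS,FG,KS,Pap1,Pap2,PW,Witten}). A hyperhermitian manifold $(M^{4n},g,I,J,K)$ is called HKT if the Bismut connections of $I$, $J$ and $K$ are one and the same connection $\N$, and strong HKT if the torsion three-form $H$ of $\N$ is closed. The holonomy of $\N$ then lies in $\Sp(n)$, so each of the three Hermitian structures is Bismut-Hermitian-Einstein (BHE), i.e. pluriclosed with zero Bismut-Ricci form. The hypercomplex structure is also preserved by a unique torsion-free connection, the Obata connection $\Ob$.

Two families of compact examples come with a structure theory. Hyperk\"ahler manifolds have the Beauville-Bogomolov decomposition \cite{Beauville}. Compact Lie groups have the decomposition of Spindel-Sevrin-Troost-Van Proeyen and Joyce \cite{SSTV,Joyce} into layers, each attached to a copy of $\mathfrak u(2)$. For a general compact BHE manifold, Apostolov-Barbaro-Lee-Streets \cite{ABLS}, building on \cite{JFS}, showed how to exploit the fact that the metric is a generalized Ricci soliton in two ways: with respect to the Lee form $\theta$, and with respect to a potential $f$. The difference
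\begin{align*}
V = (\theta - df)^{\sharp}
\end{align*}
is Bismut-parallel and yields a canonical symmetry reduction. In the strong HKT case this gives four Killing fields $V,IV,JV,KV$, and the problem is to understand what they generate and what this forces on $M$.

So far this was known only under further hypotheses. In dimension four, $M$ is hyperk\"ahler or a Hopf surface (cf. \cite{GI}). Brienza-Fino-Grantcharov-Verbitsky \cite{BFGV} proved that a simply connected example of dimension eight which is not hyperk\"ahler carries an action of $\mathfrak u(2)$, and is a Hopf fibration over an orbifold. They also proved a decomposition theorem assuming $\N H=0$. In higher dimensions the four fields span $\mathfrak t^4$ or $\mathfrak u(2)$ if the Bismut holonomy is all of $\Sp(n-1)$ (Papadopoulos \cite{Pap1,Pap2}), or more generally if they span an integrable distribution (Kennon-Streets \cite[Theorem 4.3]{KS}, following \cite{BFGV}). The conjecture that the algebra is $\mathfrak u(2)$ in all dimensions is recorded in \cite[Remark 4.4]{KS}. We treat the general case, with no assumption on dimension, holonomy, torsion or fundamental group:

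\begin{thm} \label{t:main} Let $(M^{4n},g,I,J,K)$ be a compact connected strong HKT manifold. There is a canonical orthogonal splitting
\[ TM = \YY \oplus \ZZ \oplus \TT_1 \oplus \dots \oplus \TT_r \]
into $\N$-parallel quaternionic subbundles, and there are canonical nonzero $\N$-parallel sections $E_j$ of $\TT_j$, with the following properties. Let $\pi_j$ be the projection onto $\TT_j$ and $4n_j = \rank \TT_j$.
\begin{enumerate}
\item $\Ob E_j = \pi_j$. The fields $E_j,IE_j,JE_j,KE_j$, $1\le j\le r$, are Killing, preserve $H$ and each $\TT_k$, and span a Lie algebra isomorphic to $\mathfrak u(2)^{\oplus r}$. Each $E_j$ is triholomorphic, and
\[ \Lie_{IE_j} I = 0, \qquad \Lie_{IE_j} J = -2K\pi_j, \qquad \Lie_{IE_j} K = 2J\pi_j, \]
together with the cyclic permutations of these equations.
\item One has
\[ V = -2 \sum_{j=1}^r \frac{n_j}{|E_j|^2}\, E_j, \]
and the numbers $n_j/|E_j|^2$ are distinct. Moreover $r=0$ if and only if $M$ is hyperk\"ahler.
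\item A finite cover of $M$ is isomorphic, as a hyperhermitian manifold, to a product $Y \times N$, where $Y$ is a compact simply connected hyperk\"ahler manifold and $TY = \YY$. On this cover $\ZZ$ is trivialized by commuting triholomorphic Killing fields, which are parallel for both $\N$ and $\Ob$.
\end{enumerate}
\end{thm}

Thus every direction which is neither hyperk\"ahler nor tangent to $\ZZ$ is rotated by an isometric action of $\SU(2)$. From this we obtain the canonical symmetry algebra, the fibration theorem of \cite{BFGV} in all dimensions, and a topological obstruction. Recall that a hypercomplex manifold is \emph{conical} if it has an Euler field, i.e. a vector field $X$ with $\Ob X = \Id$.

\begin{cor} \label{c:main} Let $(M^{4n},g,I,J,K)$ be a compact connected strong HKT manifold which is not hyperk\"ahler. Then
\begin{enumerate}
\item The Lie algebra generated by $V,IV,JV,KV$ is isomorphic to $\mathbb R \oplus \mathfrak{su}(2)^{\oplus r}$. These four fields span an integrable distribution if and only if $r=1$, and then they span $\mathfrak u(2)$.
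\item $M$ has a locally free isometric action of $S^1 \times \SU(2)$, and so fibers over a compact orbifold of dimension $4n-4$. Furthermore
\[ H^*(M,\mathbb R) \cong H^*(M/\SU(2),\mathbb R) \otimes H^*(S^3,\mathbb R). \]
In particular $1+t^3$ divides the Poincar\'e polynomial of $M$.
\item $M$ is conical if and only if $\YY=\ZZ=0$, if and only if $\Lie_X I = J$ for some vector field $X$. This holds if the Obata holonomy is irreducible, and also if $g$ is locally irreducible with restricted Bismut holonomy $\Sp(n-1)$. When it holds, $\SU(2)$ permutes the complex structures $aI+bJ+cK$, $a^2+b^2+c^2=1$, transitively.
\item Let $k_j$ be the absolute value of the integral of $H$ over an orbit map $\SU(2) \to M$ of the $j$-th copy of $\SU(2)$. Then $k_j>0$, and the Perelman invariant of $(g,H)$ is
\[ \lambda(g,H) = 16\pi^2 \sum_{j=1}^r \frac{n_j^2}{k_j}. \]
\end{enumerate}
\end{cor}

\begin{rmk} \
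\begin{enumerate}
\item By Corollary \ref{c:main}-(1) the conjecture above is true under the integrability hypothesis of \cite{KS}, so the algebra $\mathfrak t^4$ never occurs. That hypothesis can fail: $\SU(2m+1)$ has $r=m$ (\S \ref{s:examples}). The statement which holds in general is obtained by replacing $V$ with $E=\sum_j E_j$, since $E,IE,JE,KE$ always span $\mathfrak u(2)$.
\item On a Lie group the $\TT_j$ are sums of Joyce's layers. The Euler field of $\SU(3)$ was used by Soldatenkov \cite{Soldatenkov}. The bundle $\ZZ$ need not be tangent to a Riemannian factor, already on $T^4 \times \SU(3)$ (\S \ref{s:examples}).
\item Hypercomplex manifolds with a rotating action of $\mathfrak u(2)$ are related to quaternionic manifolds by \cite{Joyce,PPS}. Such actions are also the geometric origin of large $\mathcal N=4$ symmetry in the sigma models of \cite{PW,Witten}. We do not address which transversal geometries occur.
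\item A generalized hyperk\"ahler manifold has two strong HKT structures with the same metric and opposite torsion, and Theorem \ref{t:main} applies to both. The symmetries obtained from one preserve the complex structures of the other, because the Lie derivative along a parallel field of one Bismut connection is the covariant derivative for the other.
\end{enumerate}
\end{rmk}

The proof of Theorem \ref{t:main} starts from the parallel field $V$ of \cite{ABLS,JFS} and differentiates it with the Obata connection. The result $Q = \Ob V$ is a symmetric endomorphism which is again Bismut-parallel. The Bismut-parallel vector fields form a Lie algebra (cf. \cite{Pap1}), and we prove a sum of squares identity on this algebra which detects the triholomorphic fields. It implies that every field $Q^kV$ is triholomorphic, so the eigenspaces of $Q$ give the bundles $\TT_j$ and the fields $E_j$. It remains to understand $\ker Q$. In \cite[Proposition 2.6]{ABLS} a trace of the equation $dH=0$ is combined with the soliton potential to show that $V=0$ forces $H=0$. We localize this argument to a parallel subbundle. This shows that $Q \le 0$, which is close to a semipositivity result of Fusi-Gentili \cite{FG}, and that $\N$ and $\Ob$ agree on $\ker Q$. The Bianchi identities then split $\ker Q$ into a flat part and a de Rham factor.

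\section{The canonical decomposition} \label{s:decomp}

Throughout, $(M^{4n},g,I,J,K)$ is a compact connected strong HKT manifold with $IJ=K$, and we identify vectors and one-forms using $g$. We write $D$ for the Levi-Civita connection, so that
\[ \N_X Y = D_X Y + \tfrac12 T(X,Y), \qquad \IP{T(X,Y),Z} = H(X,Y,Z) = d\omega_I(IX,IY,IZ), \]
where $\omega_I = g(I\cdot,\cdot)$. Define skew endomorphisms $A_X$ by $A_XY = T(X,Y)$. The curvature of $\N$ is $R(X,Y,Z,W) = \IP{R(X,Y)Z,W}$. Since $H$ is skew, $D$ and $\N$ give the same divergence of vector fields. On endomorphisms we use $\IP{\Phi,\Psi} = \tr(\Phi\Psi^*)$.

The letter $L$ ranges over $I,J,K$, and $\mathbb H$ is the span of $\Id,I,J,K$. Let $\mathfrak{sp}$ and $\Herm$ be the bundles of skew and of symmetric endomorphisms commuting with $\mathbb H$. Thus $R(X,Y) \in \mathfrak{sp}$. As $H$ has type $(2,1)+(1,2)$ for each $L$,
\begin{equation} \label{e:type}
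H(X,Y,Z) = H(LX,LY,Z) + H(LX,Y,LZ) + H(X,LY,LZ).
\end{equation}
For an orthonormal basis $\{v_b\}$, the Lee form of $(g,I)$ is
\begin{equation} \label{e:lee}
\theta(X) = \tfrac12 \sum_b d\omega_I(v_b,Iv_b,X) = -\tfrac12 \sum_b H(IX,v_b,Iv_b) = -\tfrac12 \IP{A_{IX},I}.
\end{equation}

\subsection{Curvature and torsion identities}

We begin with two standard consequences of $dH=0$ (cf. \cite{IP}). Here $\cyc$ is the cyclic sum over $X,Y,Z$.

\begin{lemma} One has
\begin{align}
(\N_U H)(X,Y,Z) &= \cyc R(U,X,Y,Z), \label{e:B1}\\
(\N_U H)(X,Y,Z) &= \cyc \big\{ (\N_X H)(Y,Z,U) + 2\IP{T(X,Y),T(Z,U)} \big\}. \label{e:B2}
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{e:B2} is $dH(X,Y,Z,U)=0$ written in terms of $\N$. For \eqref{e:B1}, recall that
\begin{align*}
R(U,X,Y,Z) =&\ R^D(U,X,Y,Z) + \tfrac12 (D_UH)(X,Y,Z) - \tfrac12 (D_XH)(U,Y,Z)\\
&\ - \tfrac14 \IP{T(U,Z),T(X,Y)} - \tfrac14 \IP{T(U,Y),T(Z,X)}.
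\end{align*}
As $dH=0$ gives $\cyc (D_XH)(U,Y,Z) = (D_UH)(X,Y,Z)$, the cyclic sum equals
\[ (D_UH)(X,Y,Z) - \tfrac12 \cyc \IP{T(U,X),T(Y,Z)} = (\N_UH)(X,Y,Z). \qedhere \]
\end{proof}

Next we encode the torsion in a one-form with values in $\Herm$. A formula for $\Ob - \N$ in terms of $H$ appears in \cite{IPetkov}.

\begin{lemma} \label{l:S} There is a unique bundle map $S : TM \to \Herm$ such that
\begin{equation} \label{e:A}
A_X = A^0_X - \sum_L L\, S(LX), \qquad A^0_X \in \mathfrak{sp}.
\end{equation}
The Lee forms of $I,J,K$ all equal $\theta = -\tfrac12 \tr S$. Furthermore, $B(X) := S(X) - \sum_L L\,S(LX)$ satisfies $B(LX) = LB(X)$ and
\begin{gather}
\Ob_Y X = \N_Y X + B(X)Y, \label{e:Ob}\\
T(X,Y) = B(X)Y - B(Y)X, \qquad A^0_XY = S(X)Y - B(Y)X. \label{e:T}
\end{gather}
\end{lemma}
\begin{proof}
Conjugation by $I$ and by $J$ are commuting involutions of the skew endomorphisms. Their joint eigenspaces are the mutually orthogonal bundles $\mathfrak{sp}$, $I\Herm$, $J\Herm$, $K\Herm$. Write accordingly $A_X = A^0_X + \sum_L L\,S_L(X)$. For $L=I$, equation \eqref{e:type} says $A_X + IA_XI = [A_{IX},I]$, that is,
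\[ 2J S_J(X) + 2K S_K(X) = 2J S_K(IX) - 2K S_J(IX). \]
So $S_J(X) = S_K(IX)$, and cyclically $S_K(X) = S_I(JX)$. Hence $S_J(JX) = S_K(KX) = S_I(IX)$. Calling this $S(X)$ gives \eqref{e:A}. The claim on Lee forms follows from \eqref{e:lee}, and $B(LX)=LB(X)$ is immediate from the definition.

The right hand side of \eqref{e:Ob} therefore defines a connection preserving $I,J,K$. Its torsion is
\[ T'(X,Y) = A_XY + B(Y)X - B(X)Y = \big(A^0_X - S(X)\big)Y + B(Y)X. \]
This is $\mathbb H$-linear in $Y$, and by skew-symmetry also in $X$. Then $IJ\,T'(X,Y) = T'(IX,JY) = JI\,T'(X,Y)$, so $T'=0$. This proves \eqref{e:Ob} and \eqref{e:T}.
\end{proof}

\subsection{Bismut-parallel vector fields}

The following result is our starting point. We apply it to the BHE structure $(g,I)$.

\begin{prop}[{\cite[Proposition 2.6]{ABLS}, cf. \cite[Proposition 2.6]{JFS}}] \label{p:V} On a compact BHE manifold there is a unique smooth function $f$ with $\int_M e^{-f}dV_g = 1$ such that
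\[ \Rc^D + D^2 f = \tfrac14 H^2, \qquad d^*H + i_{df} H = 0, \]
where $H^2(X,Y) = \IP{A_X,A_Y}$. The vector field $V = \theta - df$ satisfies $\N V = 0$.
\end{prop}

Let $\pp$ be the space of $\N$-parallel vector fields on $M$. It contains $V$ and is preserved by $\mathbb H$. From now on `parallel' refers to $\N$.

\begin{lemma} \label{l:p} Let $X,Y \in \pp$. Then
\begin{enumerate}
\item $X$ is Killing and preserves $H$.
\item $S(X)$ and $B(X)$ are parallel, and $\theta(X) = \IP{V,X}$.
\item $[X,Y] = -T(X,Y) = B(Y)X - B(X)Y$ lies in $\pp$, and $A_{[X,Y]} + [A_X,A_Y] \in \mathfrak{sp}$.
\item $\Lie_X \Phi = -[A_X,\Phi]$ for every parallel endomorphism $\Phi$. In particular
\begin{equation} \label{e:LXI}
\Lie_X I = 2J\,S(KX) - 2K\,S(JX),
\end{equation}
and cyclically. Thus $X$ is triholomorphic if and only if $S(LX)=0$ for all $L$. In that case $B(X) = S(X)$ and $A_{LX} = A^0_{LX} + L\,S(X)$.
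\end{enumerate}
\end{lemma}
\begin{proof}
The equation $\N X=0$ says $DX = \tfrac12 A_X$. So $X$ is Killing and $i_XH = dX^{\flat}$, which gives (1). As the curvature annihilates $X$, equation \eqref{e:B1} reduces to
\[ \N_U A_X = R(U,X) \in \mathfrak{sp}. \]
By \eqref{e:A} each $S(LX)$ is parallel, and applying this to $IX$ shows that $S(X)$ is parallel. Hence $\theta(X)$ is constant, and so is $Xf = \theta(X) - \IP{V,X}$. It vanishes at a maximum of $f$, and (2) follows.

For any vector field $Z$ we have $[X,Z] = \N_XZ - A_XZ$. So $\Lie_X\Phi = \N_X\Phi - [A_X,\Phi]$ for every endomorphism $\Phi$, which with \eqref{e:A} gives (4). The formula for $[X,Y]$ follows from \eqref{e:T}, and this field is parallel by (2). Finally $A_{[X,Y]} = \Lie_X A_Y = R(X,Y) - [A_X,A_Y]$ by (1).
\end{proof}

The next identity is the place where $V$ is distinguished from the other parallel fields.

\begin{lemma} \label{l:squares} The field $V$ is triholomorphic, and every $X \in \pp$ satisfies
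\begin{equation} \label{e:squares}
\sum_L |S(LX)|^2 = 2 \IP{S(X)V - S(V)X, X}.
\end{equation}
\end{lemma}
\begin{proof}
We compute $\IP{A_{[X,IX]},I}$ in two ways. By \eqref{e:A},
\[ A_{IX} = A^0_{IX} + I\,S(X) + J\,S(KX) - K\,S(JX). \]
Since $I$ is orthogonal to $\mathfrak{sp}$, Lemma \ref{l:p}-(3) and \eqref{e:LXI} give
\[ \IP{A_{[X,IX]},I} = -\IP{[A_X,A_{IX}],I} = -\IP{A_{IX},\Lie_XI} = -2|S(JX)|^2 - 2|S(KX)|^2. \]
On the other hand, \eqref{e:lee} and Lemma \ref{l:p}-(2) give
\[ \IP{A_{[X,IX]},I} = 2\IP{V,I[X,IX]} = 2H(X,IX,IV) = -2\IP{A_XIV,IX}. \]
Hence $\IP{A_XIV,IX} = |S(JX)|^2 + |S(KX)|^2$. We add the three cyclic permutations of this equation to $\IP{A_XV,X} = H(X,V,X) = 0$. As $4A^0_X = A_X + \sum_L L^{-1}A_XL$, the result is
\[ \sum_L |S(LX)|^2 = 2\IP{A^0_XV,X}. \]
For $X=V$ the right hand side vanishes, since $A^0_V$ is skew. So $V$ is triholomorphic and $B(V)=S(V)$. Now \eqref{e:squares} follows from \eqref{e:T}.
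\end{proof}

\begin{lemma} \label{l:product} Let $X,Y \in \pp$ be triholomorphic, and suppose that $S(X)Y = S(Y)X =: W$. Then
\begin{enumerate}
\item $[aX,bY] = (ba-ab)W$ for all $a,b \in \mathbb H$,
\item $2S(W) = S(X)S(Y) + S(Y)S(X)$,
\item $2S(LW) = -[A^0_{LX},S(Y)]$ for each $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from Lemma \ref{l:p}-(3), as $B(aX) = aS(X)$ and $B(bY)=bS(Y)$. In particular $[IX,JY] = -2KW$. By Lemma \ref{l:p} we then have, modulo $\mathfrak{sp}$,
\begin{align*}
2A_{KW} &\equiv \big[A^0_{IX} + I\,S(X),\ A^0_{JY} + J\,S(Y)\big]\\
&\equiv I\,[S(X),A^0_{JY}] + J\,[A^0_{IX},S(Y)] + K\big(S(X)S(Y) + S(Y)S(X)\big).
\end{align*}
The coefficients of $I,J,K$ here lie in $\Herm$. By \eqref{e:A}, $A_{KW} \equiv I\,S(JW) - J\,S(IW) + K\,S(W)$. Comparing gives (2), and (3) for $L=I$. The other cases follow by cyclic permutation.
\end{proof}

\subsection{The Euler fields}

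Set
\[ Q := S(V) = \Ob V. \]
This is a parallel section of $\Herm$, so its eigenvalues are constant and its eigenbundles are parallel and quaternionic. Let $c_1,\dots,c_r$ be the distinct nonzero eigenvalues and $\TT_1,\dots,\TT_r$ their eigenbundles, with $\rank \TT_j = 4n_j$. Let $\TT_0 = \ker Q$, and let $\pi_0,\dots,\pi_r$ be the orthogonal projections. Define
\[ E_j := c_j^{-1}\pi_jV \in \pp, \qquad 1 \le j \le r. \]

\begin{prop} \label{p:Euler} For $1 \le j,k \le r$ and $a,b \in \mathbb H$ the following hold:
\begin{enumerate}
\item $E_j$ is triholomorphic and $\Ob E_j = S(E_j) = \pi_j$;
\item $V = \sum_j c_jE_j$ and $c_j|E_j|^2 = -2n_j$;
\item $[aE_j,bE_k] = \delta_{jk}(ba-ab)E_j$;
\item $\Lie_{aE_j}\pi_k = 0$, and $\Lie_{LE_j}L' = -[L,L']\pi_j$ for $L,L' \in \{I,J,K\}$.
\end{enumerate}
\end{prop}
\begin{proof}
We claim that for each $m \ge 0$ the parallel field $Q^mV$ is triholomorphic, with $S(Q^mV) = Q^{m+1}$. For $m=0$ this is Lemma \ref{l:squares}. If it holds for $m$, then Lemma \ref{l:product} applies to $X=V$ and $Y=Q^mV$, with $W = Q^{m+1}V$, and gives $S(W) = Q^{m+2}$. Therefore $S(W)V - S(V)W = 0$, and \eqref{e:squares} shows that $W$ is triholomorphic. This proves the claim.

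Consequently $p(Q)V$ is triholomorphic for every polynomial $p$, with $S(p(Q)V) = Q\,p(Q)$. Each of $\pi_0,\dots,\pi_r$ is a polynomial in $Q$. This gives (1), and also $S(\pi_0V)=0$. Since $\IP{V,X} = -\tfrac12\tr S(X)$ on $\pp$, we obtain
\[ |\pi_0V|^2 = \IP{V,\pi_0V} = 0, \qquad c_j|E_j|^2 = \IP{V,E_j} = -2n_j, \]
which is (2). Next apply Lemma \ref{l:product} to $E_j$ and $E_k$, for which $W = \delta_{jk}E_j$. This gives (3), and $[A^0_{LE_j},\pi_k]=0$. As $A_{LE_j} = A^0_{LE_j} + L\pi_j$, the statements in (4) about $LE_j$ follow from Lemma \ref{l:p}-(4). Lastly, $E_j$ preserves $\Ob$ and commutes with $E_k$, so it preserves $\pi_k = \Ob E_k$.
\end{proof}

\subsection{Partial Lee forms}

Proposition \ref{p:Euler} says nothing about $\TT_0$, which need not contain any parallel vector field. We reach it through an integral formula.

\begin{prop} \label{p:integral} Let $P$ be the orthogonal projection onto a parallel quaternionic subbundle of $TM$, and let $\{u_a\}$ denote a local orthonormal frame of this subbundle. Then
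\[ \int_M \sum_a |S(u_a)|^2\, e^{-f}dV_g = -\tfrac12 \tr(PQ). \]
\end{prop}
\begin{proof}
Define the partial Lee form
\[ \theta_P(X) := -\tfrac12 \sum_a H(IX,u_a,Iu_a) = -\tfrac12 \tr\big(P\,S(X)\big). \]
By \eqref{e:B1},
\[ (\N_U\theta_P)(X) = -\tfrac12\sum_a \big\{ R(U,IX,u_a,Iu_a) + R(U,u_a,Iu_a,IX) + R(U,Iu_a,IX,u_a) \big\}. \]
The first term sums to $\IP{R(U,IX),IP}=0$. Each of the other two sums to $\sum_a R(U,u_a,u_a,X)$. As the curvature commutes with $P$, this equals $\sum_b R(U,v_b,v_b,PX)$, where $\{v_b\}$ is an orthonormal frame of $TM$. Comparing with the case $P=\Id$, we find $\N\theta_P = \N(P\theta)$. In particular
\begin{equation} \label{e:div}
\divg(P\theta) = \divg\theta_P.
\end{equation}

Now put $(X,Y,Z,U) = (u_a,Iu_a,v_b,Iv_b)$ in \eqref{e:B2} and sum over $a$ and $b$. Using that $\{Iu_a\}$ and $\{Iv_b\}$ are also orthonormal frames, we obtain
\begin{equation} \label{e:trace}
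0 = -4\divg(P\theta) - 4\divg\theta_P + 8\IP{\theta,\theta_P} - 4q,
\end{equation}
where $q = \sum_{a,b,c} H(u_a,v_b,v_c)H(Iu_a,Iv_b,v_c)$. To evaluate $q$, take \eqref{e:type} with $L=I$ at $(u_a,v_b,v_c)$, multiply by $H(u_a,v_b,v_c)$ and sum. The first two terms on the right each give $q$, so by \eqref{e:A}
\[ 2q = \sum_a \IP{A_{u_a}, A_{u_a} - I^{-1}A_{u_a}I} = 2\sum_a \big( |S(Ju_a)|^2 + |S(Ku_a)|^2 \big) = 4\sum_a |S(u_a)|^2. \]
Thus \eqref{e:div} and \eqref{e:trace} yield $\divg\theta_P = \IP{\theta,\theta_P} - \sum_a|S(u_a)|^2$. Since $\theta - df = V$, this reads
\[ e^f \divg(e^{-f}\theta_P) = \theta_P(V) - \sum_a |S(u_a)|^2. \]
The function $\theta_P(V) = -\tfrac12\tr(PQ)$ is constant, and we conclude by integrating against $e^{-f}dV_g$.
\end{proof}

\subsection{The hyperk\"ahler factor}

Taking $P=\pi_0$ in Proposition \ref{p:integral} shows that $S$, and hence $B$, vanishes on $\TT_0$. Let $\TT_+ = \TT_0^{\perp}$. In this subsection $U,U'$ denote sections of $\TT_0$, and $X,X'$ sections of $\TT_+$. By \eqref{e:Ob} and \eqref{e:T},
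\begin{equation} \label{e:T0}
\Ob U = \N U, \qquad H(U,U',\cdot) = 0.
\end{equation}
In particular $T(U,X) \in \TT_+$ and $D_UU' = \N_UU'$. So $\TT_0$ is integrable, and its leaves are totally geodesic and hyperk\"ahler.

\begin{lemma} \label{l:split} There is a canonical orthogonal splitting $\TT_0 = \YY \oplus \ZZ$ into parallel quaternionic subbundles such that $\ZZ$ is flat, $\YY$ has no nonzero local parallel section, and $i_vH = 0$ for all $v \in \YY$.
\end{lemma}
\begin{proof}
The curvature preserves $\TT_0$ and $\TT_+$. Hence \eqref{e:B1} and \eqref{e:T0} give, for every vector $W$,
\begin{equation} \label{e:R0}
R(W,X,U,U') = (\N_WH)(X,U,U') = 0.
\end{equation}
Let $R^{(0)}$ be the restriction of $R$ to $\TT_0$ in all arguments, and $R^{(k+1)}$ the restriction of $\N R^{(k)}$. These are the curvature tensor of the leaves and its covariant derivatives. We claim that $\N_XR^{(k)}=0$. For $k=0$, use the second Bianchi identity, which says that the cyclic sum of
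\[ (\N_XR)(U,U') + R(T(X,U),U') \]
over $X,U,U'$ vanishes. On $\TT_0$ every term of this sum other than $(\N_XR)(U,U')$ is zero, by \eqref{e:T0} and \eqref{e:R0}. For the inductive step, let $\tau$ be a tensor on $\TT_0$ which is parallel along $\TT_+$. We have $R(X,U)\tau=0$ by \eqref{e:R0}, and $[X,U] - \N_XU = -\N_UX - T(X,U) \in \TT_+$. Therefore $\N_X\N_U\tau = \N_{[X,U]}\tau = \N_{\N_XU}\tau$, and the claim follows.

Let $\ZZ_x \subset (\TT_0)_x$ be the space of vectors which annihilate every $R^{(k)}$ when inserted in the last slot. It is quaternionic. By the claim, these spaces are preserved by parallel transport along curves tangent to $\TT_+$. The leaves are Ricci-flat, hence real analytic \cite{DK}, so $\ZZ_x$ is the fixed space of the restricted holonomy group of the leaf through $x$ (\cite[Ch. II \S 10, Ch. III \S 9]{KN}). Thus these spaces are also preserved by parallel transport along the leaves. Choose a local frame consisting of sections of $\TT_0$ and of $\TT_+$. Composing their flows gives a chart, and transport along the broken flow lines shows that $\ZZ$ is a smooth subbundle. It is then parallel, and it is flat by \eqref{e:R0}. Let $\YY$ be its orthogonal complement in $\TT_0$. Any local section of $\TT_0$ which is parallel along the leaves lies in $\ZZ$, so $\YY$ has no nonzero local parallel section.

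In view of \eqref{e:T0}, it remains to show that $\pi_0T(X,X') \in \ZZ$. We may take $X$ and $X'$ to be lifts of vector fields on a local leaf space. Then $[U,X] \in \TT_0$, so $\N_UX = A_UX$, and likewise for $X'$. By \eqref{e:B1}, $(\N_UH)(U',X,X') = R(U,U',X,X')$ is skew in $U,U'$. Using this and \eqref{e:T0}, the equation $dH(U,U',X,X')=0$, in the form \eqref{e:B2}, becomes
\[ (\N_UH)(U',X,X') + H(U',A_UX,X') + H(U',X,A_UX') = 0. \]
Equivalently $U\big(H(U',X,X')\big) = H(\N_UU',X,X')$. So $\pi_0T(X,X')$ is parallel along the leaves, and therefore lies in $\ZZ$.
\end{proof}

\begin{prop} \label{p:cover} A finite cover of $M$ is a hyperhermitian product $Y \times N$, with $Y$ compact, simply connected and hyperk\"ahler, and $TY=\YY$. It can be chosen so that $\ZZ$ is trivialized by parallel sections.
\end{prop}
\begin{proof}
By Lemma \ref{l:split} the bundle $\YY$ is $D$-parallel, so the universal cover is a Riemannian product $\widetilde M = Y \times \widetilde N$ with $TY=\YY$. The form $H$ is closed and annihilated by $\YY$, so it is pulled back from $\widetilde N$. Thus $\N$ is a product connection, the parallel tensors $I,J,K$ are products, and $Y$ is hyperk\"ahler. It has no nonzero parallel vector field, so by the splitting theorem \cite{CG} it contains no line. The deck group $\Gamma$ preserves the product and acts on $Y$ isometrically and cocompactly. A complete noncompact manifold with such an action contains a line, so $Y$ is compact. By Bochner's theorem its Killing fields are parallel, hence zero, so $\Isom(Y)$ is finite. Replacing $\Gamma$ by the kernel of $\Gamma \to \Isom(Y)$ gives the first claim.

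Since $\ZZ$ is flat, it is trivialized on $\widetilde M$ by the space $\mathfrak z$ of its parallel sections, on which $\Gamma$ acts. These are Killing fields of constant length, and they commute by \eqref{e:T0}. We must show that a subgroup of finite index acts trivially on $\mathfrak z$. Proposition \ref{p:V} gives $\Rc^D + D^2f \ge 0$. For a compact manifold with this property, $\widetilde M$ is isometric to $M_0 \times \mathbb R^m$ with $M_0$ compact, by Lichnerowicz's extension of the Cheeger-Gromoll theorem (see \cite[\S 6]{WW}). Then $\Isom(\widetilde M) = \Isom(M_0) \times \Isom(\mathbb R^m)$, and $\Gamma$ has discrete cocompact image in $\Isom(\mathbb R^m)$. By Bieberbach's theorem we may assume that this image consists of translations. Each element of $\mathfrak z$ is bounded, so it is the sum of a Killing field of $M_0$ and a constant field on $\mathbb R^m$. The closure of the group generated by the former is a torus in $\Isom(M_0)$, which is normalized by the image of $\Gamma$. In a compact Lie group the centralizer of a torus has finite index in its normalizer, and the second claim follows.
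\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Item (1) follows from Proposition \ref{p:Euler} and Lemma \ref{l:p}-(1). The formula for $V$ is Proposition \ref{p:Euler}-(2), and the numbers $n_j/|E_j|^2 = -c_j/2$ are distinct by construction. If $r=0$ then $\TT_0=TM$, and $H=0$ by \eqref{e:T0}. Conversely $H=0$ implies $S=0$, hence $r=0$. This gives (2). Item (3) is Proposition \ref{p:cover}: since $S$ vanishes on $\TT_0$, the parallel sections of $\ZZ$ are commuting, triholomorphic, Killing and Obata-parallel, by Lemma \ref{l:p} and \eqref{e:T0}.
\end{proof}

\section{Proof of Corollary \ref{c:main}}

In this section we derive the consequences of Theorem \ref{t:main}. We first characterize the conical case, and compute the decomposition for Lie groups. Set $E = \sum_j E_j$, so that $\Ob E = \Id - \pi_0$.

\subsection{Conical manifolds}

\begin{lemma} \label{l:conical} The following are equivalent:
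\begin{enumerate}
\item $\TT_0=0$;
\item $M$ is conical;
\item $\Lie_XI = J$ for some vector field $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\TT_0=0$ then $\Ob E = \Id$. If $\Ob X = \Id$ then $\Lie_{KX}I = -[K,I] = -2J$, since $\Ob$ is torsion-free and preserves $I$ and $K$. Finally suppose that $\Lie_XI=J$. For any vector field one has $\Lie_XI = [I,\N X + A_X]$, and $\pi_0A_X\pi_0=0$ by \eqref{e:T0}. Hence
\[ \rank\TT_0 = \IP{J,J\pi_0} = \IP{[I,\N X],J\pi_0} = -2\IP{\N X,K\pi_0} = 2\divg(K\pi_0X). \]
Integrating over $M$ gives $\TT_0=0$.
\end{proof}

\subsection{Lie groups} \label{s:examples}

The examples here are not needed for the proof. They show that $r$ can be arbitrarily large on irreducible manifolds, and that $\ZZ$ cannot in general be absorbed into the hyperk\"ahler factor.

We recall the construction of \cite{SSTV,Joyce} (cf. \cite{GP}). A compact Lie algebra with an invariant metric splits orthogonally as
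\[ \mathfrak g = \mathfrak b \oplus \bigoplus_{j=1}^m (\mathfrak d_j \oplus \mathfrak f_j). \]
The $\mathfrak d_j$ are commuting copies of $\mathfrak{su}(2)$, and their common centralizer $\mathfrak b$ is abelian. Each $\mathfrak f_j$ is preserved by $\mathfrak b$ and by all $\mathfrak d_k$, is centralized by $\mathfrak d_k$ for $k<j$, and is a sum of standard representations of $\mathfrak d_j$. Suppose that $\dim\mathfrak b - m$ is a nonnegative multiple of $4$. Choose a basis $I\epsilon_j,J\epsilon_j,K\epsilon_j$ of $\mathfrak d_j$ with $[I\epsilon_j,J\epsilon_j] = -2K\epsilon_j$ and cyclically, and choose orthogonal vectors $\epsilon_j \in \mathfrak b$ with $|\epsilon_j| = |I\epsilon_j|$. Let $L$ act on $\mathfrak f_j$ as $-\mathrm{ad}(L\epsilon_j)$, and put any orthogonal quaternionic structure on the complement $\mathfrak z$ of the $\epsilon_j$ in $\mathfrak b$. The result is a left-invariant strong HKT structure with $\pp = \mathfrak g$.

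The elements of $\mathfrak b$ are triholomorphic, so $S(\mathfrak z)=0$. The endomorphism $\Lie_{I\epsilon_j}J = [\mathrm{ad}(I\epsilon_j),J]$ equals $-2K$ on the layer $\mathbb H\epsilon_j \oplus \mathfrak f_j$ and vanishes on its complement. By Lemma \ref{l:p}-(4), $S(\epsilon_j)$ is the projection onto this layer. Let $4m_j$ be its dimension. The field $V$ is triholomorphic and is preserved by the automorphisms generated by $\epsilon_j$, so it commutes with each $\mathfrak d_j$ and lies in $\mathfrak b$. From $\IP{V,\cdot} = -\tfrac12\tr S$ we get $V = -2\sum_j m_j|\epsilon_j|^{-2}\epsilon_j$. Thus $\ZZ = \mathfrak z$, and the bundles $\TT_k$ are obtained by grouping the layers according to the value of $m_j/|\epsilon_j|^2$.

For $\SU(2m+1)$ the lengths $|\epsilon_j|$ agree and the $m_j$ are $2m,2m-2,\dots,2$, so $r=m$. For $T^4 \times \SU(3)$ we have $m=1$ and $\dim\mathfrak b=5$. If we choose $\epsilon_1 \notin \mathfrak{su}(3)$, then $\mathfrak z$ is not central, and so $\ZZ$ is not $D$-parallel.

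\subsection{Proof of Corollary \ref{c:main}}

\begin{proof}[Proof of Corollary \ref{c:main}]
Since $M$ is not hyperk\"ahler, $r \ge 1$.

(1) By Proposition \ref{p:Euler} the four fields lie in the subalgebra
\[ \mathbb RV \oplus \bigoplus_j \mathrm{span}\{IE_j,JE_j,KE_j\} \cong \mathbb R \oplus \mathfrak{su}(2)^{\oplus r}. \]
Their iterated brackets give $\sum_j c_j^mLE_j$ for all $m \ge 1$ and all $L$. As the $c_j$ are distinct and nonzero, they generate this subalgebra. Its $3r+1$ basis fields are pointwise linearly independent, so the distribution $\mathbb HV$ is integrable exactly when $r=1$.

(2) The Killing fields $E,IE,JE,KE$ are pointwise linearly independent and span $\mathfrak u(2)$. The last three integrate to a locally free action of $\SU(2)$. The closure of the flow of $E$ is a torus of isometries commuting with this action. If $E'$ generates a circle in this torus and is close enough to $E$, then $E',IE,JE,KE$ are still pointwise independent. This gives the action of $S^1 \times \SU(2)$, whose quotient is a compact orbifold. Next,
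\[ H(IE,JE,KE) = -\IP{[IE,JE],KE} = 2|E|^2 > 0. \]
Thus $[H]$ restricts to a generator of $H^3(\SU(2),\mathbb R)$ on the fibers of the Borel fibration $M \times E\SU(2) \to M \times_{\SU(2)} E\SU(2)$. Since the stabilizers are finite, the base has the real cohomology of $M/\SU(2)$. The Leray-Hirsch theorem gives the stated isomorphism.

(3) The equivalences are Lemma \ref{l:conical}. By \eqref{e:T0} the proper subbundle $\TT_0$ is Obata-parallel, so it vanishes if the Obata holonomy is irreducible. If $g$ is locally irreducible then $\YY=0$. The restricted Bismut holonomy acts trivially on $\mathbb HE \oplus \ZZ$, so $\ZZ=0$ if this group is $\Sp(n-1)$. When $\TT_0=0$ we have $\Lie_{LE}L' = -[L,L']$, so $\SU(2)$ acts on the span of $I,J,K$ by the adjoint representation, which is transitive on the unit sphere.

(4) The fields $IE_j,JE_j,KE_j$ have the brackets of an invariant orthonormal frame of the unit three-sphere, whose volume is $2\pi^2$. As $H(IE_j,JE_j,KE_j) = 2|E_j|^2$, we get $k_j = 4\pi^2|E_j|^2$. Recall that $\lambda(g,H)$ is the infimum of $\int_M (\mathrm{scal}_g - \tfrac1{12}|H|^2 + |d\phi|^2)e^{-\phi}dV_g$ over functions $\phi$ with $\int_M e^{-\phi}dV_g=1$. On a compact BHE manifold it satisfies $\lambda(g,H) = |\theta|^2 - |df|^2$ (see the proof of \cite[Proposition 2.6]{ABLS}). Since $Vf=0$ by Lemma \ref{l:p}-(2), this equals $|V|^2$. By Theorem \ref{t:main}-(2),
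\[ \lambda(g,H) = |V|^2 = 4\sum_{j=1}^r \frac{n_j^2}{|E_j|^2} = 16\pi^2\sum_{j=1}^r \frac{n_j^2}{k_j}. \qedhere \]
\end{proof}

\end{document}
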